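# Quantum process capability and the entanglement cost of a gate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capability robustness β of Kuo *et al.* measures the ability of a process to generate entanglement. We determine what it says about the entanglement needed to carry out a bipartite unitary gate. Under separable operations, log(1+β) + log(1/ε) ebits suffice for error ε, and a gate of operator Schmidt rank r costs exactly log r ebits at zero error. Under local operations and classical communication (LOCC), the cost can be exponentially larger. We construct gates on O(n log n) qubits with β ≤ r ≤ n¹² that require Ω(n^{1/6}) ebits, even at constant error and with unlimited rounds of classical communication. The proof rests on a compression theorem: on nearly maximally mixed inputs, an LOCC implementation of a gate with E ebits can be replaced by one that transmits about E² qubits and nothing else.

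---

A process acting on two separated systems can be judged by the entanglement it creates, or by the entanglement that must be spent to perform it. The second quantity is the one that matters in distributed quantum computation, where nonlocal gates are built from shared entanglement and LOCC.

Kuo *et al.* [1] introduced capability measures for the first quantity. Their capability robustness is the least amount of noise that makes a process incapable, and they argued that it gives the largest resource extractable from the process. They did not relate it to the cost of the process.

That cost has been studied extensively [2–8]. An exact implementation of a gate of operator Schmidt rank r needs a resource state of Schmidt rank at least r [3]. LOCC attains this bound for r = 2 [6] and for Clifford gates (see [8]). Whether it always does has been asked even for r = 3 [7]. The lower bounds known to us that allow arbitrarily many rounds are at most of order log r. They therefore leave open whether a gate that is weak by every such measure can be expensive.

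Here we show that it can. We first prove that β and r govern the cost when all incapable processes are free. We then exhibit gates for which LOCC needs exponentially more entanglement.

All systems are finite-dimensional. Alice holds $\mathcal H_A$ and Bob holds $\mathcal H_B$. The operator Schmidt rank r of a unitary U is the least number of terms in an expansion $U=\sum_jA_j\otimes B_j$. The maximally entangled state of Schmidt rank K is $\Phi_K$, and it counts as $\log K=\log_2K$ ebits. The error of an implementation is half its diamond-norm distance from the gate. An LOCC protocol may have any finite number of messages of any finite length.

## Results

**Capability of a gate.** In ref. [1], a process is incapable of entanglement generation if it preserves separability. We require this also in the presence of local ancillas. The incapable processes are then the *separable* channels, whose Kraus operators are tensor products [2]. The capability robustness is

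$$
\beta(\chi)=\min\Big\{b\ge0:\ \frac{\chi+b\chi'}{1+b}\ \text{is separable for some channel }\chi'\Big\}.
$$

Allowing ancillas can only increase β, so our upper bounds on β also hold without them.

Let ν be the largest sum of Schmidt coefficients of $U|u\rangle|v\rangle$, over product inputs with local ancillas. The largest robustness of entanglement obtainable from such inputs is $\nu^2-1$ [9,10].

**(R1)** *Every bipartite unitary satisfies* $\nu^2-1\le\beta(U)\le\nu^2\le r$.

For gates, the maximum-extraction statement of ref. [1] thus holds to within one unit.

**Cost under incapable processes.** The same quantities fix the cost when separable channels are free.

**(R2)** *(a) A separable channel assisted by $\Phi_K$ can implement U exactly if and only if $K\ge r$.*

*(b) It can implement U with error at most ε whenever $K\ge(1+\beta(U))/\varepsilon$. Conversely, every process χ that it implements has $1+\beta(\chi)\le K$.*

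The necessity in (a) is the bound of ref. [3].

**Compression of LOCC protocols.** By (R2), any argument that also applies to separable channels gives a lower bound of at most log r. The next result uses the order in time of an LOCC protocol, and it removes the free classical communication.

**(R3)** *Let U act on $\mathcal H_A\otimes\mathcal H_B$, of dimension D. Let $|\varphi\rangle$ be a state of the input and a reference, with input marginal $\rho\le\Lambda\mathbb 1/D$. Suppose that an LOCC protocol assisted by $\Phi_K$ maps $|\varphi\rangle$ to a state σ with $\langle\varphi|U^\dagger\sigma U|\varphi\rangle=\mathcal F$.*

*Then, for $0<\delta<1/2$, there is a protocol with shared entanglement that achieves root fidelity at least $\sqrt{\mathcal F}-\delta$ and whose entire communication is*

$$
O\big(\delta^{-2}\log^2(K\Lambda/\delta)\big)\ \text{qubits}.
$$

The implied constant is absolute. The bound depends neither on D nor on the number or length of the original messages.

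**Capability example.** Let $n\ge4$ and $d=(n-1)^2$. Each party holds n systems of dimension d, and Bob's basis states are labelled by $y\in\mathbb Z_d^n$. With X and Z the shift and clock operators, define on Alice's side

$$
u_i=X_1\cdots X_{i-1}Z_i .
$$

Let $P^i_a$ project onto the eigenvalue $e^{2\pi \mathrm{i}a/d}$ of $u_i$, and put

$$
P_i=\sum_yP^i_{y_i}\otimes|y\rangle\langle y|,\qquad H=\sum_{i=1}^nP_i .
$$

For $1\le i\le n$ and $i<j\le n$, define

$$
C_0=\mathbb 1-\frac H2,\qquad C_i=\frac{P_i}{\sqrt2},\qquad C_{ij}=\frac{P_j-(n-1)P_jP_i}{2\sqrt{n-1}} .
$$

Alice also holds a pointer with basis states $|*\rangle$ and $|\gamma\rangle$, where γ runs over the subscripts of these operators. Set

$$
V=\sum_\gamma C_\gamma\otimes|\gamma\rangle\langle *|,\qquad U_n=\mathbb 1-V^\dagger V-VV^\dagger+V+V^\dagger . \tag{1}
$$

Our main result concerns this gate.

**(R4)** *The operator $U_n$ is a self-inverse unitary with $\beta\le r\le n^{12}$. A separable channel therefore implements it exactly with at most $12\log n$ ebits. However, there is a constant $c>0$ such that, for all sufficiently large n:*

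*(a) every LOCC implementation assisted by $\Phi_K$ with error at most 1/20 has $\log K\ge c\,n^{1/6}$;*

*(b) every resource state that permits an LOCC implementation with error at most 1/40 has entanglement of formation at least $c\,n^{1/6}$.*

## Discussion

**(D1) Capability and cost.** The LOCC cost of a gate is not bounded by any polynomial in $\log(1+\beta)$ or $\log r$. For $U_n$ it is $\Omega(r^{1/72})$.

**(D2) Separable channels and LOCC.** These classes have long been known to differ [11]. Results (R2) and (R4) show that their entanglement costs for a unitary gate can differ exponentially. Any relaxation that admits all separable channels, such as the PPT relaxation, inherits this gap.

**(D3) Irreversibility.** The capacities of a gate to create and to destroy entanglement can be unequal [12,13]. Both are at most log r [14]. For $U_n$ they are equal, and the cost is exponentially larger than either.

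**(D4) Origin of the methods.** The example is modelled on the SINK function of Chattopadhyay, Mande and Sherif [15]. Its communication bound follows the approach of refs. [16,17], with the cut-and-paste argument of ref. [18]. Those arguments weaken as the number of rounds grows, so they do not apply directly to LOCC. Result (R3) supplies the missing step.

Classical precursors of (R3) are the compression theorems of refs. [19,20]. Its proof borrows the removal of a catalyst by repetition from Belovs, Jeffery and Yolcu [21], and the placement of a register among fresh copies from ref. [22]. The Gaussian average in (R2b) is a variant of the construction of separable states in ref. [9].

**(D5) Scope.** Result (R4) concerns one use of the gate, and it counts all the entanglement initially supplied. We do not prove the corresponding statement for many parallel uses, or when borrowed entanglement may be returned. The exponents are not optimized, and the case r = 3 remains open.

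In conclusion, capability robustness gives the price of a gate when every incapable process is available, but it can underestimate the price under LOCC exponentially.

## Methods

**A balanced expansion of a gate.** We first show that U has an r-term expansion with

$$
S_A=\sum_jA_j^\dagger A_j\le\mathbb 1,\qquad S_B=\sum_jB_j^\dagger B_j\le\nu^2\mathbb 1. \tag{2}
$$

Start with any r-term expansion. For an invertible matrix M, replace $A_j$ by $\sum_kM_{jk}A_k$ and $B_j$ by $\sum_k(M^{-1})_{kj}B_k$. With $Q=M^\dagger M$, this gives

$$
S_A=\sum_{kl}Q_{kl}A_k^\dagger A_l,\qquad S_B=\sum_{kl}(Q^{-1})_{lk}B_k^\dagger B_l .
$$

The function $\operatorname{tr}\rho_AS_A+\operatorname{tr}\rho_BS_B$ is convex in $Q>0$ and affine in the pair of states. By the minimax theorem,

$$
\min_Q(\|S_A\|+\|S_B\|)=\max_{\rho_A,\rho_B}\inf_Q(\operatorname{tr}\rho_AS_A+\operatorname{tr}\rho_BS_B).
$$

The minimum is attained, because the $A_j$ are linearly independent and so are the $B_j$. The infimum on the right is concave and nonnegative, so it suffices to bound it for full-rank states.

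Let $|u\rangle,|v\rangle$ purify such states. The families $A_j|u\rangle$ and $B_j|v\rangle$ are each linearly independent. Some M therefore turns $\sum_jA_j|u\rangle\otimes B_j|v\rangle$ into a Schmidt decomposition with equal norms on the two sides. Hence the right side is at most 2ν. Then $\|S_A\|\|S_B\|\le\nu^2$, and rescaling gives (2). Cauchy–Schwarz gives $\nu^2\le r$.

**Implementation by incapable processes.** We prove (R1) and (R2). The operator $\mathbb 1-\Phi_K$ is separable, since it is proportional to the $W\otimes\bar W$ twirl of $|01\rangle\langle01|$. For $x\ge\nu^2$, the following operator is also separable:

$$
x\mathbb 1-S_A\otimes S_B=x(\mathbb 1-S_A)\otimes\mathbb 1+S_A\otimes(x\mathbb 1-S_B). \tag{3}
$$

For (R2a) we may assume $K=r\ge2$. With W Haar-distributed, use the product Kraus operators

$$
\sqrt r\Big(\sum_jA_j\otimes\langle j|W\Big)\otimes\Big(\sum_jB_j\otimes\langle j|\bar W\Big).
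$$

Each acts as U when the resource is $\Phi_r$. By twirling, their average effect is

$$
\mathbb 1\otimes\Phi_r+\frac{rS_A\otimes S_B-\mathbb 1}{r^2-1}\otimes(\mathbb 1-\Phi_r).
$$

Its complement is a positive multiple of $(r\mathbb 1-S_A\otimes S_B)\otimes(\mathbb 1-\Phi_r)$. This is separable and annihilates $\Phi_r$. Further product Kraus operators therefore complete the map to a channel that implements U exactly.

For (R2b), take independent standard complex Gaussians $\xi_{kj}$ and the Kraus operators

$$
K^{-1/2}\Big(\sum_{kj}\xi_{kj}A_j\otimes\langle k|\Big)\otimes\Big(\sum_{kj}\bar\xi_{kj}B_j\otimes\langle k|\Big).
$$

By Wick's formula, the averaged map is a sum of two maps. One has the Kraus operator $U\otimes\langle\Phi_K|$. The other discards the resource and has Kraus operators $A_j\otimes B_l/\sqrt K$.

The total effect is $\Phi_K+S_A\otimes S_B/K$. By (3), separable terms complete it to $(1+\nu^2/K)\mathbb 1$. After normalization, the process implemented with $\Phi_K$ is

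$$
\frac{\mathcal U+(\nu^2/K)\chi'}{1+\nu^2/K},
$$

where $\mathcal U$ is conjugation by U and χ′ is a channel. Its error is at most $\nu^2/K$. Taking $K=1$ gives $\beta\le\nu^2$.

Next, any output of U on a product input is bounded above by $1+\beta$ times a separable state. Evaluating this inequality on $\sum_k|kk\rangle$ in the Schmidt basis gives $\nu^2\le1+\beta$. Finally, $\Phi_K$ is bounded above by K times a separable state [9], which gives the converse in (R2b).

**Conventions for compression.** The next five subsections prove (R3). It suffices to obtain a loss of $O(\delta)$. Put

$$
\mu=\Lambda K^2,\qquad\kappa=(\mu/\delta)^2,\qquad w=1+\ln(1+\kappa)\le\kappa .
$$

Alice's operators have domain $\mathcal H=\mathcal H_A\otimes\mathbb C^K$, and primes denote Bob's counterparts. We write τ for the normalized trace, $|X|^2=X^\dagger X$, and $\|X\|_2^2=\tau|X|^2$. This norm is multiplicative under tensor products.

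The parties hold a uniformly random coin string $c\in\mathcal C$ as a maximally entangled state. An operator-valued function X(c) on $\mathcal H\otimes\mathcal H'$ defines the vector

$$
|X\rangle=|\mathcal C|^{-1/2}\sum_c|c\rangle|c\rangle\otimes X(c)|\varphi\rangle|\Phi_K\rangle .
$$

The assumption on ρ gives

$$
\langle X|X\rangle\le\mu\,\mathbb E\|X\|_2^2. \tag{4}
$$

A register is *shared* if each party holds a copy in the computational basis. Passing between a shared register and a single copy costs one transmission of the register.

We allow local contractions, so errors add from step to step. Each contraction can be dilated to a unitary with a fresh ancilla. The vector that we track is then the component in which all these ancillas are zero. Its overlap with any unit vector $U|\varphi\rangle\otimes|\text{rest}\rangle$ is a lower bound on the root fidelity.

**Bounded form of an LOCC protocol.** Let the protocol have alternating messages $m=(m_1,\dots,m_T)$. Keep all discarded systems, so that each transcript has one Kraus operator $L(m)\otimes L'(m)$. There are a distribution p and unit vectors $|z_m\rangle$ of the discarded systems such that

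$$
\sqrt{\mathcal F}=\sum_m\sqrt{p(m)}\,\langle U\varphi,z_m|L\otimes L'|\varphi,\Phi_K\rangle. \tag{5}
$$

At a loss of δ, perturb p so that all its conditional probabilities are positive dyadic rationals. We can then generate $m_t$ from the earlier messages and an independent uniform bit string $c_t$. Write $\mathbb E_t$ for the average over $c_t$ with earlier coins fixed.

Let $L_t$ be the product of Alice's Kraus operators up to time t. Let $M_t$ be $L_t^\dagger L_t$ divided by the product of the conditional probabilities of her messages so far. Then

$$
M_0=\mathbb 1,\qquad\mathbb E_tM_t=M_{t-1}.
$$

Only one of $M_t,M'_t$ changes at each step, so $\mathbb E\,M_T\otimes M_T'=\mathbb 1$. Up to local partial isometries, $L\otimes L'/\sqrt p$ equals $M_T^{1/2}\otimes M_T'^{1/2}$.

Put $h_\lambda(M)=M(M+\lambda)^{-1}$, and define $A_t:\mathcal H\to L^2(0,\kappa)\otimes\mathcal H$ by

$$
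(A_tv)(\lambda)=h_\lambda(M_t)v .
$$

There are finitely many transcripts, so all ranges lie in one finite-dimensional space. Integration gives

$$
|A_t|^2=\kappa h_\kappa(M_t),\qquad |A_t|^2\le\kappa\mathbb 1,\qquad |A_t|^2\le M_t. \tag{6}
$$

We replace $M_T^{1/2}\otimes M_T'^{1/2}$ in (5) by $|A_T|\otimes|A'_T|$. Since $0\le M_T^{1/2}-|A_T|\le M_T/\sqrt\kappa$, the difference X satisfies

$$
0\le X\le\kappa^{-1/2}\big(M_T\otimes M_T'^{1/2}+M_T^{1/2}\otimes M_T'\big).
$$

Using $M^{1/2}\le(\mathbb 1+M)/2$, we get $\mathbb E\,\tau X\le2/\sqrt\kappa$. In (5), X is traced against an operator of norm at most $\|\rho\|\le\Lambda/D$. The overlap therefore changes by at most $\mu\,\mathbb E\,\tau X\le2\delta$.

The operators $A_0,A_0'$ are contractions. It thus suffices to convert $|A_0\otimes A_0'\rangle$ into $|A_T\otimes A_T'\rangle$ with error $O(\delta)$.

**Total change along the protocol.** Put $\Delta=M_t-M_{t-1}$, $R=(M_{t-1}+\lambda)^{-1}$ and $\tilde R=(M_t+\lambda)^{-1}$. The resolvent identity gives

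$$
h_\lambda(M_t)-h_\lambda(M_{t-1})=\lambda\tilde R\Delta R=\lambda R\Delta R-\lambda R\Delta\tilde R\Delta R .
$$

Since $\mathbb E_t\Delta=0$ and $\lambda\tilde R^2\le\tilde R$,

$$
\mathbb E_t|h_\lambda(M_t)-h_\lambda(M_{t-1})|^2\le h_\lambda(M_{t-1})-\mathbb E_th_\lambda(M_t). \tag{7}
$$

Define

$$
\bar A_t=\mathbb E_tA_t,\qquad N_t=|A_{t-1}|^2-|\bar A_t|^2,\qquad Y_t=|A_t|^2+\int_0^\kappa h_\lambda(M_t)\,d\lambda .
$$

Then $0\le Y_t\le2\kappa$ and $Y_0\le w$. We also have

$$
N_t=\mathbb E_t|A_t-\bar A_t|^2+\big(|A_{t-1}|^2-\mathbb E_t|A_t|^2\big).
$$

The bracket is positive by (6) and (7) with $\lambda=\kappa$. The first term is at most $\mathbb E_t|A_t-A_{t-1}|^2$. Integrating (7) therefore gives

$$
\mathbb E_t|A_t-\bar A_t|^2\le N_t\le Y_{t-1}-\mathbb E_tY_t .
$$

Telescoping yields

$$
\sum_t\mathbb EN_t\le w,\qquad \mathbb E\Big[\sum_{t'\ge t}N_{t'}\,\Big|\,c_{<t}\Big]\le2\kappa,\qquad \sum_t\mathbb E\,N_t\otimes M'_{t-1}\le w. \tag{8}
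$$

For the last bound, telescope $\mathbb E\,Y_t\otimes M_t'$, which does not change at Bob's steps.

Now enlarge Alice's space by a direct summand isomorphic to $\mathcal H$, called slot t, for each of her steps. Because $|A_{t-1}|^2=|\bar A_t|^2+N_t$, there is a unitary $\Omega_t$ on the original space and slot t such that

$$
\Omega_t(A_{t-1}\oplus0)=\bar A_t\oplus N_t^{1/2}.
$$

It depends only on $c_{<t}$. At Bob's steps set $\Omega_t=\mathbb 1$. With $O_t=\Omega_t\cdots\Omega_1$, define

$$
a_t=O_t^\dagger A_t,\qquad f_t=O_t^\dagger(A_t-\bar A_t),\qquad g_t=O_t^\dagger(0\oplus N_t^{1/2}).
$$

Let $\Pi_t$ be the projector onto $O_t^\dagger(\text{slot }t)$. At Bob's steps, $f_t$, $g_t$ and $\Pi_t$ vanish. Later unitaries leave slot t alone, so the $\Pi_t$ are mutually orthogonal for each c. The definitions give

$$
\begin{gathered}
a_t-a_{t-1}=f_t-g_t,\qquad g_t=\Pi_ta_{t-1},\qquad\Pi_{t'}a_t=0\ \ (t'\le t),\\
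\mathbb E_tf_t=0,\qquad\mathbb E_t|f_t|^2\le|g_t|^2=N_t .
\end{gathered}\tag{9}
$$

Note that $g_t$ depends only on $c_{<t}$. Since $O_T$ is local, our task is now to convert $|a_0\otimes a_0'\rangle$ into $|a_T\otimes a_T'\rangle$.

**Epochs.** We group the steps so that T disappears from the cost. Choose

$$
N=\Big\lceil\frac w{\delta^2}\Big\rceil,\quad \eta=\frac{\delta^2}{\mu wN},\quad J=\Big\lceil\frac{\kappa^2w}{\eta\delta^2}\Big\rceil,\quad s=\Big\lceil\Big(\frac{\mu J\kappa^2N}{\delta^2}\Big)^2\Big\rceil .
$$

Each of $N,1/\eta,J,s$ is bounded by a polynomial in $\mu/\delta$.

Set $e_0=0$. Epoch j consists of the steps $e_{j-1}<t\le e_j$, and we write $b_j=a_{e_{j-1}}$. Its end $e_j$ is the first time $e>e_{j-1}$ at which $e=T$ or

$$
\|a_e-b_j\|_2^2+\|a'_e-b'_j\|_2^2+\sum_{e_{j-1}<t\le e+1}\big(\|g_t\|_2^2+\|g_t'\|_2^2\big)>\eta. \tag{10}
$$

Epochs after time T are empty, and $g_{T+1}=g'_{T+1}=0$. Condition (10) depends only on $c_{\le e}$, so the $e_j$ are stopping times. A subscript $[j]$ denotes a sum over epoch j.

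The $f_t$ are martingale differences, and the $g_t$ have orthogonal ranges. By (8) and (9), each of the three terms of (10), evaluated at $e_j$ and summed over nonempty epochs, has expectation at most 4w. Markov's inequality gives

$$
\Pr(e_J<T)\le\frac{12w}{\eta J}.
$$

From now on put $e=e_J$. Since $\|a_t\otimes a_t'\|\le\kappa$, the vectors $|a_e\otimes a_e'\rangle$ and $|a_T\otimes a_T'\rangle$ differ by $O(\delta)$.

Let each epoch $j\le J$ read its coins from its own independent copy of the whole coin string, called block j. Any remaining steps read block $J+1$. This does not change the distribution of the protocol. Write $\mathbb E_{[j]}$ for the average over block j. Orthogonality of martingale differences at distinct times gives

$$
\mathbb E_{[j]}f_{[j]}=0,\qquad \mathbb E_{[j]}|f_{[j]}|^2\le\mathbb E_{[j]}|g_{[j]}|^2,\qquad \mathbb E_{[j]}\,f_{[j]}^\dagger\otimes f'_{[j]}=0. \tag{11}
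$$

We also need fourth moments. By (8),

$$
\mathbb E\,\tau\Big(\sum_tN_t\Big)^2\le2\sum_t\mathbb E\,\tau\Big(N_t\sum_{t'\ge t}N_{t'}\Big)\le4\kappa w .
$$

Since $|g_{[j]}|^2\le\sum_tN_t$ and $\|f_{[j]}-g_{[j]}\|\le2\sqrt\kappa$, it follows that

$$
\mathbb E\,\tau|g_{[j]}|^4+\mathbb E\,\tau|f_{[j]}|^4=O(\kappa^2). \tag{12}
$$

Summing (9) gives the exact identity

$$
a_0\otimes a_0'+F=a_e\otimes a_e'+G, \tag{13}
$$

where

$$
F=\sum_{t\le e}(f_t\otimes a'_{t-1}+a_{t-1}\otimes f_t'),\qquad G=\sum_{t\le e}(g_t\otimes a'_{t-1}+a_{t-1}\otimes g_t').
$$

Equations (6), (8) and (9) give $\mathbb E|F|^2\le2w$ as an operator inequality. Hence $\langle F|F\rangle\le2w$, with no factor of μ.

Define

$$
F_j=f_{[j]}\otimes b_j'+b_j\otimes f'_{[j]}.
$$

For t in epoch j, the stopping rule gives $\|a_{t-1}-b_j\|_2^2\le\eta$, and likewise for Bob. Therefore

$$
\mathbb E\Big\|F-\sum_{j\le J}F_j\Big\|_2^2\le2w\eta. \tag{14}
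$$

The vectors $|F_j\rangle$ are orthogonal by (11). With a shared label j, the vector

$$
|\mathrm{cat}\rangle=\sum_{j=1}^J|j\rangle|F_j\rangle
$$

thus has norm $O(\sqrt w)$, by (4) and (14).

**One sweep.** We construct a protocol, called a sweep, that transmits $O(\log(\mu/\delta))$ qubits and acts as

$$
|0\rangle|a_0\otimes a_0'\rangle+|\mathrm{cat}\rangle\ \longmapsto\ |0\rangle|a_e\otimes a_e'\rangle+|\mathrm{cat}\rangle \tag{15}
$$

with error $O(\delta/\sqrt N)$. It uses auxiliary maximally entangled registers, which are in their initial state on both sides of (15).

*(S1) Erasing the label.* Both parties apply Hadamard gates to their coins. If they then hold strings x and x′, the amplitude of $|X\rangle$ is proportional to the Fourier coefficient of X at $x\oplus x'$.

The function $F_j$ depends only on blocks $1,\dots,j$ and has zero mean over block j. The label is therefore the last block in which x and x′ differ. For label 0 the strings are equal.

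We use the following classical result [23,19]: with public randomness, two parties can find the first difference of two ℓ-bit strings, or report equality, using $O(\log(\ell/\eta))$ bits with error at most η. We apply it in reverse order after hashing each block to $O(\log(J/\eta))$ bits. This finds the label with $O(\log(J/\eta))$ bits and error $O(\eta)$, for every pair x, x′.

The parties run this protocol coherently, subtract its output from their labels, and run it backwards. They project the labels onto zero and undo the Hadamard gates. The error in norm is $O(\sqrt{w\eta})$. By (4), (13) and (14), the result is

$$
|a_e\otimes a_e'+G\rangle
$$

up to error $O(\sqrt{\mu w\eta})$.

*(S2) Creating a new label.* Alice's index is j on the range of $\Pi_{[j]}$, for $j\le J$, and is ∞ on the remaining subspace. Bob's index is defined likewise. They coherently compute a shared label consisting of the smaller index and its owner, A or B, with ties going to A. The label is 0 if both indices are ∞. They then uncompute the indices. This costs $O(\log J)$ qubits.

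By (9), $a_e\otimes a_e'$ receives label 0. For t in epoch j, the term $g_t\otimes a'_{t-1}$ receives label $(j,A)$. The term $a_{t-1}\otimes g'_t$ receives $(j,B)$, apart from its component $\Pi_{[j]}a_{t-1}\otimes g_t'$.

That component vanishes if the epoch has one step. In a longer epoch,

$$
\Pi_{[j]}a_{t-1}=\Pi_{[j]}(a_{t-1}-a_{e_j-1})+g_{e_j}.
$$

This has $\|\cdot\|_2$-norm at most $3\sqrt\eta$, because (10) failed at every time in the epoch before $e_j$. The $g_t'$ have orthogonal ranges, so the mislabelled components have total $\mathbb E\|\cdot\|_2^2\le9w\eta$.

Replacing $a_{t-1},a_{t-1}'$ by $b_j,b_j'$ makes a further error with $\mathbb E\|\cdot\|_2^2\le2w\eta$. Up to $O(\sqrt{\mu w\eta})$, we obtain

$$
|0\rangle|a_e\otimes a_e'\rangle+\sum_j|j\rangle\Big(|A\rangle|g_{[j]}\otimes b_j'\rangle+|B\rangle|b_j\otimes g'_{[j]}\rangle\Big).
$$

*(S3) Replacing g by f and erasing the owner.* Nothing is done on label 0. On label j, the parties take $s-1$ fresh coin blocks and a shared uniform index $k\in\{1,\dots,s\}$. By local controlled swaps, they place block j at position k in a list of s blocks.

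Let $f^{(k)}$ and $g^{(k)}$ denote $f_{[j]}$ and $g_{[j]}$ evaluated on position k. Given the earlier blocks, different positions are independent and identically distributed. Define

$$
\hat f=s^{-1/2}\sum_k|k\rangle\otimes f^{(k)},\qquad \hat g=s^{-1/2}\sum_k|k\rangle\otimes g^{(k)},
$$

and similarly for Bob. Once k is held as a single copy, the two branches are $\hat g\otimes b_j'$ and $b_j\otimes\hat g'$.

Put

$$
\Xi=\Big||\hat f|^2-\mathbb E_{[j]}|f_{[j]}|^2\Big|+\Big||\hat g|^2-\mathbb E_{[j]}|g_{[j]}|^2\Big|,\qquad S=|\hat g|^2+\Xi .
$$

By (11), $S\ge|\hat f|^2$. Hence $C=\hat fS^{-1}\hat g^\dagger$ is a contraction, where the inverse is taken on the support. Moreover,

$$
|\hat f-C\hat g|^2=|\hat fS^{-1}\Xi|^2\le\Xi S^{-1}\Xi\le\Xi .
$$

Independence and (12) give $\mathbb E\,\tau\Xi=O(\kappa/\sqrt s)$.

Bob takes sole possession of k and the owner bit, and applies C′ if the owner is B. He sends both registers to Alice, who applies C if the owner is A. Since $\|b_j\|^2,\|b_j'\|^2\le\kappa$, the branches become

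$$
v_A=\hat f\otimes b_j',\qquad v_B=b_j\otimes\hat f',
$$

up to an error with $\mathbb E\|\cdot\|_2^2=O(\kappa^2/\sqrt s)$.

Now let $\zeta=\kappa/\sqrt s$ and $\Gamma=\hat f(|\hat f|^2+\zeta)^{-1}\hat f^\dagger$. Alice applies

$$
\langle A|\otimes\Gamma+\langle B|\otimes(\mathbb 1-\Gamma),
$$

which is a contraction because $0\le\Gamma\le\mathbb 1$. The result differs from $v_A+v_B$ by $(\mathbb 1-\Gamma)v_A+\Gamma v_B$.

For the first term, $\|(\mathbb 1-\Gamma)\hat f\|^2\le\zeta$, so its squared norm is at most $\zeta\kappa$. For the second,

$$
\mathbb E\|\Gamma v_B\|_2^2\le\frac1\zeta\,\mathbb E\Big\|\frac1s\sum_kf^{(k)\dagger}b_j\otimes f'^{(k)}\Big\|_2^2=O\Big(\frac{\kappa^3}{\zeta s}\Big).
$$

Here the summands are conditionally independent and have zero mean by (11). Their second moments are $O(\kappa^3)$ by (12) and Cauchy–Schwarz. Both errors are therefore $O(\kappa^2/\sqrt s)$.

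The parties share k again and undo the swaps. This turns $v_A+v_B$ into $F_j$ and restores the auxiliary registers. By (4), the squared error of (S3), summed over j, is $O(\mu J\kappa^2/\sqrt s)$. The step transmits $O(\log s)$ qubits.

With our parameters, each of (S1)–(S3) has error $O(\delta/\sqrt N)$. This proves (15).

**Repeating the sweep.** The parties do not possess $|\mathrm{cat}\rangle$. Following ref. [21], we make its absence harmless by repetition.

Replace label 0 by N labels $0_1,\dots,0_N$. Sweep number i acts on the labels $0_i,1,\dots,J$. On all other labels it acts as the identity, with blank qubits transmitted. Each party can tell which case applies from its own copy of the label.

By (15), the N sweeps map

$$
\frac1{\sqrt N}\Big(\sum_i|0_i\rangle|a_0\otimes a_0'\rangle+|\mathrm{cat}\rangle\Big)\ \longmapsto\ \frac1{\sqrt N}\Big(\sum_i|0_i\rangle|a_e\otimes a_e'\rangle+|\mathrm{cat}\rangle\Big).
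$$

Each sweep contributes error $O(\delta/N)$, so the total is $O(\delta)$. Removing $|\mathrm{cat}\rangle$ from both sides adds $O(\sqrt{w/N})=O(\delta)$, because the whole map is a contraction.

The label is now just a maximally entangled register, and the required conversion is achieved. The communication is

$$
N\cdot O(\log(\mu/\delta))=O\big(\delta^{-2}\log^2(K\Lambda/\delta)\big).
$$

This proves (R3).

**Basic properties of the example.** For $i\ne j$, the unitaries $u_i$ and $u_j$ commute up to a primitive d-th root of unity. Thus $P^i_au_j^lP^i_a=0$ for $l\not\equiv0\pmod d$, and

$$
P_iP_jP_i=P_i/d .
$$

Since $d=(n-1)^2$,

$$
|P_j-(n-1)P_jP_i|^2=P_i+P_j-(n-1)(P_iP_j+P_jP_i).
$$

Summing gives $\sum_{i<j}|C_{ij}|^2=H/2-H^2/4$. Also $\sum_{i\ge1}|C_i|^2=H/2$ and $|C_0|^2=\mathbb 1-H+H^2/4$. Hence $\sum_\gamma|C_\gamma|^2=\mathbb 1$.

It follows that V is a partial isometry whose initial and final spaces are orthogonal. The operator (1) exchanges these spaces and fixes their complement, so it is a self-inverse unitary.

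The gate is controlled by y. Each matrix element on Alice's side is a sum of functions of at most four coordinates of y. These functions span a space of dimension at most $\binom n4d^4$. Therefore $r\le n^{12}$, and (R1) and (R2) give the upper bounds in (R4).

Consider the inputs

$$
\rho_0=|*\rangle\langle*|\otimes\mathbb 1/d^{2n},\qquad \rho_1=\frac1n\sum_i d\,P_i\rho_0 .
$$

After the gate, Alice *accepts* if her pointer is in $\{1,\dots,n\}$. The corresponding effect is $H/2$. The gate thus accepts $\rho_0$ with probability $n/(2d)$, and $\rho_1$ with probability at least 1/2.

**Communication needed for the example.** Consider a protocol with arbitrary shared entanglement that transmits q qubits. Let $p_0,p_1$ be Alice's acceptance probabilities on $\rho_0,\rho_1$. We show that

$$
p_1-p_0\le4q\sqrt{2q/n}. \tag{16}
$$

Purify the protocol so that each step is a local unitary followed by the transmission of one qubit. Start the pointer in $|*\rangle$. Let the data be maximally entangled with references $R=R_1\cdots R_n$ for Alice and $R'=R_1'\cdots R_n'$ for Bob. Let $\mathcal A$ be everything that Alice holds together with R, and define $\mathcal B$ likewise. At every time,

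$$
I(R:\mathcal B)\le2q,\qquad I(R':\mathcal A)\le2q,
$$

because one transmitted qubit raises either quantity by at most two.

Fix i. Measure R with the transposes of the $P^i_a$, and measure $R_i'$ in its standard basis with outcome b. The outcomes are independent and uniform. Write $\psi_{ab}$ for the resulting pure state and $\sigma_{ab}$ for its marginal on $\mathcal B$.

The measurement of a acts only on $R_1\cdots R_i$. If $R_i$ is replaced by an independent maximally mixed system, the outcome becomes uniform and independent of $\mathcal B$. This is because every nontrivial power of $u_i$ has zero partial trace over system i. Data processing therefore gives

$$
\mathbb E_{a,b}\,D(\sigma_{ab}\,\|\,\mathbb E_a\sigma_{ab})\le I(R_i:R_{<i}\mathcal B).
$$

The $R_i$ are independent, so the right sides sum to $I(R:\mathcal B)\le2q$.

Relative entropy bounds the squared Bures distance. Take i, a, b and a further value $c\in\mathbb Z_d$ independent and uniform. By the triangle inequality and Uhlmann's theorem, after step t there is a unitary $V_t$ on $\mathcal A$, depending on these choices, with

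$$
\mathbb E\|V_t\psi_{ab}-\psi_{cb}\|\le2\sqrt{2q/n}. \tag{17}
$$

The same argument gives a unitary $W_t$ on $\mathcal B$ with the same bound for $\mathbb E\|W_t\psi_{ab}-\psi_{ac}\|$.

We maintain unitaries V on $\mathcal A$ and W on $\mathcal B$, with errors

$$
x_1=\|V\psi_{ab}-\psi_{cb}\|,\quad x_2=\|W\psi_{ab}-\psi_{ac}\|,\quad x_3=\|VW\psi_{ab}-\psi_{cc}\| .
$$

Initially all three can be made zero. At any time,

$$
\|W\psi_{cb}-\psi_{cc}\|\le x_1+x_3. \tag{18}
$$

When Alice acts, keep W. Her unitary commutes with it, so $x_2$ and the left side of (18) are unchanged. Replace V by $V_t$, with error $x_1'$. The new $x_3$ is at most $x_1+x_3+x_1'$. Thus $x_1+x_2+x_3$ grows by at most $2x_1'$. When Bob acts, exchange the roles.

By (17), the final expectation of the left side of (18) is at most $4q\sqrt{2q/n}$. Since W does not affect Alice's measurement, this bounds the difference of her acceptance probabilities on $\psi_{cc}$ and $\psi_{cb}$. Their averages are $p_1$ and $p_0$, which proves (16).

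**Entanglement needed for the example.** Let $|\varphi\rangle$ purify $(\rho_0+\rho_1)/2$, with a bit in the reference recording which input is present. The pointer has dimension at most $n^2$, and $\rho_1\le d\rho_0$. We may therefore take $\Lambda=n^4$.

An LOCC implementation with $\Phi_K$ and error at most 1/20 has $\mathcal F\ge0.95$. Apply (R3) with $\delta=10^{-3}$. The resulting protocol transmits $q=O(\log^2(Kn))$ qubits and has fidelity at least 0.948. Its output is within trace distance $\sqrt{0.052}<0.23$ of $U_n|\varphi\rangle$.

Measuring the pointer and the reference bit gives

$$
p_1-p_0\ge\frac12-\frac n{2d}-0.46\ge0.03
$$

for large n. By (16), $q=\Omega(n^{1/3})$. Hence $\log K=\Omega(n^{1/6})$, which proves (R4a).

Finally, let a resource state have entanglement of formation E, and take an optimal pure-state ensemble. The k-th largest Schmidt probability of a pure state is at most $1/k$. A member with entropy $E_\psi$ therefore has weight at most $E_\psi/\log K$ beyond its first K Schmidt terms.

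Truncating and normalizing each member changes the resource by at most $\sqrt{E/\log K}$ in trace distance. For $\log K=\lceil1600E\rceil+1$, this is at most 1/40. The truncated mixture can be prepared from $\Phi_K$ by teleportation. An implementation with error 1/40 thus yields one with $\Phi_K$ and error 1/20, and (R4b) follows from (R4a) after decreasing c.
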